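\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\Op}{\operatorname{Op}_h^w}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Uc}{\mathcal U}
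\newcommand{\Vc}{\mathcal V}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\title[Resolvent estimates with a long range absorption index]{Uniform resolvent estimates for the Helmholtz equation with a long range absorption index of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical Helmholtz equation with a long range absorption index, on whose sign nothing is assumed. We show that the resolvent is of size $O(h^{-1})$ in some polynomially weighted space if and only if the trapped trajectories are damped and the amplification along outgoing trajectories is at most polynomial. Under these conditions we obtain an estimate in Besov spaces, with a weight that cannot be lowered in general, as well as bounds for the powers of the resolvent and the limiting absorption principle.
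\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

We consider on $\R^n$, $n\geq1$, the semiclassical Helmholtz equation
\[
(H_h-E)u_h=f_h,\qquad H_h=H_1^h-ihV_2(x),\qquad H_1^h=-h^2\Delta+V_1(x),
\]
where $E>0$ and $H_h$ has domain $H^2(\R^n)$. The real potential $V_1$ accounts for refraction. The real function $V_2$ is the absorption index: waves are damped where it is positive and amplified where it is negative. Our only standing assumption is that both are smooth and of long range, that is, for some $\rho>0$,
\begin{equation}\label{lr}
\forall\alpha\in\N^n,\quad |\partial^\alpha V_1(x)|+|\partial^\alpha V_2(x)|\leq c_\alpha\jb x^{-\rho-|\alpha|},\qquad \jb x=(1+|x|^2)^{\frac12}.
\end{equation}

For $I\subset\R$ let $\C_{I,+}=\{z\in\C:\Re z\in I,\ \Im z>0\}$. Given $\delta\geq0$, we say that \eqref{R} holds if there are a neighborhood $I$ of $E$ and $h_0,c>0$ such that, for $h\in\,]0,h_0]$, the set $\C_{I,+}$ does not meet the spectrum of $H_h$ and
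\begin{equation}\tag{$\mathrm R_\delta$}\label{R}
\forall z\in\C_{I,+},\quad \nr{\jb x^{-\delta}(H_h-z)^{-1}\jb x^{-\delta}}\leq\frac ch .
\end{equation}
Our aim is to find all pairs $(V_1,V_2)$ for which this is true for some $\delta$.

The answer involves the classical flow. Let $p(x,\xi)=|\xi|^2+V_1(x)$, let $X=2\xi\cdot\partial_x-\nabla V_1(x)\cdot\partial_\xi$ be its hamiltonian vector field, and let $\phi^t(w)=(\bar x(t,w),\bar\xi(t,w))$ be the flow of $X$. We write $\Omega_b(E)$ for the set of $w\in p^{-1}(\{E\})$ whose whole trajectory is bounded.

When $V_2=0$ and $\delta>\frac12$, \eqref{R} is equivalent to $\Omega_b(E)=\emptyset$, by the work of D.~Robert and H.~Tamura \cite{RT} and X.P.~Wang \cite{Wang}. For $V_2\geq0$, J.~Royer \cite{Roy10} showed that the right condition is that each trapped trajectory meets $\{V_2>0\}$, and he also obtained estimates in Besov spaces. In \cite{Roy14}, which is our starting point, he allowed $V_2$ to change sign and introduced the damping assumption
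\begin{equation}\tag{D}\label{D}
\forall w\in\Omega_b(E),\ \exists T>0,\quad \int_0^TV_2(\bar x(t,w))\,dt>0 .
\end{equation}
Theorem 1.2 of \cite{Roy14} says that \eqref{D} implies \eqref{R} for $\delta>\frac12$, provided $V_2$ is of \emph{short range}, that is, a symbol of order $-1-\rho$. This restriction comes from an Isozaki--Kitada parametrix. Royer expects that it can be weakened, and he carries out the other steps of his proof for a long range $V_2$ with a short range negative part \cite[Section 5]{Roy14}. In another direction, A.~Vasy \cite{Vasy} proved high energy estimates on non-trapping asymptotically conic manifolds for operators whose skew-adjoint part has a leading term of Coulomb type. That term shifts the threshold for the weights. We know of no earlier result of this kind for an index which changes sign at infinity and decays more slowly than $|x|^{-1}$.

For such an index a second condition is needed. For $R>0$ and $J\subset\R$ we define the outgoing region
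\[
\Zc_+(R,J)=\{(x,\xi)\in p^{-1}(J):\ |x|\geq R,\ x\cdot\xi\geq0\}.
\]
Given $\kappa\geq0$, we say that the amplification assumption \eqref{A} holds if there are a neighborhood $J$ of $E$ and $R,C>0$ such that
\begin{equation}\tag{$\mathrm A_\kappa$}\label{A}
\forall w\in\Zc_+(R,J),\ \forall t\geq0,\quad \exp\Big(-\int_0^tV_2(\bar x(s,w))\,ds\Big)\leq C\jb{\bar x(t,w)}^\kappa .
\end{equation}
This resembles the logarithmic condition which W.~Ichinose \cite{Ich} found to be necessary for the $H^\infty$ well-posedness of Schr\"odinger type equations. Our main result is the following characterization.

\begin{theorem}\label{th-main}
Assume \eqref{lr} and let $E>0$. Then \eqref{R} holds for some $\delta\geq0$ if and only if \eqref{D} holds and \eqref{A} holds for some $\kappa\geq0$. More precisely:
\begin{enumerate}[(i)]
\item \eqref{D} and \eqref{A} imply \eqref{R} for every $\delta>\kappa+\frac12$;
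\item \eqref{R} implies \eqref{D}, and \eqref{A} with $\kappa=2\delta$.
\end{enumerate}
\end{theorem}

We prove (i) in a stronger, endpoint form. Let $\Cc_0=\{|x|<1\}$ and $\Cc_j=\{2^{j-1}\leq|x|<2^j\}$ for $j\geq1$. The spaces $B$ and $B^*$ of Agmon and H\"ormander \cite{AH} have the norms
\[
\nr f_B=\sum_{j\in\N}2^{j/2}\nr f_{L^2(\Cc_j)},\qquad \nr u_{B^*}=\sup_{j\in\N}2^{-j/2}\nr u_{L^2(\Cc_j)} .
\]
For $s>\frac12$, multiplication by $\jb x^{-s}$ maps $L^2$ to $B$ and $B^*$ to $L^2$, so (i) is a consequence of the next theorem.

\begin{theorem}\label{th-besov}
Assume \eqref{lr}, \eqref{D} and \eqref{A}. There are an open interval $I\ni E$ and $h_0,c>0$ such that, for $h\in\,]0,h_0]$ and $z\in\C_{I,+}$, the point $z$ is in the resolvent set of $H_h$ and
\[
\nr{\jb x^{-\kappa}(H_h-z)^{-1}\jb x^{-\kappa}}_{\mathcal L(B,B^*)}\leq\frac ch .
\]
\end{theorem}

If the negative part of $V_2$ is $O(\jb x^{-1-\rho})$, then \eqref{A} holds with $\kappa=0$. So the case left open in \cite{Roy14} is covered, with a bound from $B$ to $B^*$. For a negative part of Coulomb size we get an explicit threshold. Here and below $f_\pm=\max(\pm f,0)$.

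\begin{corollary}\label{cor}
Assume \eqref{lr}, \eqref{D} and $\gamma:=\limsup_{|x|\to\infty}|x|\,V_2(x)_-<\infty$. Then \eqref{R} holds for
\[
\delta>\frac12+\frac{\gamma}{2\sqrt E}.
\]
If $|x|V_2(x)\to-\gamma<0$ at infinity, it holds for no other $\delta$.
\end{corollary}

The proof of this corollary shows that the number $\kappa+\frac12$ in Theorem \ref{th-main} cannot be lowered. Note however that \eqref{A} is not a condition on the size of $(V_2)_-$, because it takes cancellations into account. For instance, if $V_1=0$ and
\begin{equation}\label{example}
V_2(x)=\frac{\ln|x|}{|x|}\cos\big(\ln^2|x|\big)\quad\text{for }|x|\geq2,
\end{equation}
then \eqref{R} holds for every $\delta>\frac12$ although $\gamma=+\infty$ (see Remark \ref{rem-ex}).

The same method controls the powers of the resolvent and gives its boundary values. For $V_2=0$ the weights below are those of \cite{JMP}.

\begin{theorem}\label{th-lap}
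Under the assumptions of Theorem \ref{th-besov}, and with the same interval $I$:
\begin{enumerate}[(i)]
\item If $k\in\N^*$ and $\delta>\kappa+k-\frac12$, there is $c>0$ such that for small $h$ and $z\in\C_{I,+}$
\[
\nr{\jb x^{-\delta}(H_h-z)^{-k}\jb x^{-\delta}}\leq c\,h^{-k}.
\]
\item For small $h$, $\delta>\kappa+\frac12$ and $\lambda\in I$, the operator $\jb x^{-\delta}(H_h-z)^{-1}\jb x^{-\delta}$ converges in norm when $z\in\C_{I,+}$ goes to $\lambda$.
\end{enumerate}
\end{theorem}

We do not determine the best $\delta$ for each individual $V_2$. Nor do we discuss the radiation condition or the semiclassical measure of the solution, which are studied in \cite{Roy14} in the short range case.

Instead of arguing by contradiction as in \cite{Roy14}, we use a positive commutator estimate, in the spirit of the escape function method of Ch.~G\'erard and A.~Martinez \cite{GM}. We need a function $G$ with $XG<V_2$ and $|G|\leq\kappa\ln\jb x+C$, regular enough to be quantized. A primitive of $V_2$ along the flow will not do, since it can be as large as $|x|^{1-\rho}$. The key fact is that \eqref{A} extends, with the same $\kappa$, to curves which follow the flow only up to errors somewhat larger than the scale of the uncertainty principle. We then define $G$ by minimizing over such curves, and regularize it. Lyapunov functions defined by penalized pseudo-orbits are known in dynamics \cite{FP}, and the regularization of a Lipschitz multiplier is a familiar device in local solvability \cite{Den}.

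Throughout, $\nr\cdot$ is the norm of $L^2(\R^n)$ or the corresponding operator norm, $L^{2,s}=\jb x^{-s}L^2(\R^n)$, $\Sc$ is the Schwartz space and $\Op$ is the Weyl $h$-quantization. The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. We may assume that $\rho\leq\frac12$, and we set
\[
\eta=\frac\rho{12},\qquad \s_k=\frac12+k\eta,\qquad\text{so that}\quad\s_6=\frac{1+\rho}2\leq\frac34 .
\]

Section \ref{sec-dyn} contains the consequences of \eqref{D} and \eqref{A} for true trajectories. Section \ref{sec-pseudo} extends them to pseudo-trajectories and gives the escape function, whose regularization is postponed to Appendix \ref{app}. Theorems \ref{th-besov} and \ref{th-lap} are proved in Sections \ref{sec-res} and \ref{sec-lap}. In Section \ref{sec-nec} we prove Theorem \ref{th-main}(ii) and Corollary \ref{cor}.

\section{Classical dynamics and the amplification assumption}\label{sec-dyn}

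Let $R_0\geq2$ be such that $2|V_1|+|x||\nabla V_1|+|V_2|\leq E/2$ for $|x|\geq R_0$. If $|x|\geq R_0$ and $|p-E|\leq E/4$, then
\begin{equation}\label{virial}
X(x\cdot\xi)=2p-2V_1-x\cdot\nabla V_1\geq E\qquad\text{and}\qquad|\xi|^2\leq2E .
\end{equation}
Since $X|x|^2=4x\cdot\xi$, this has three consequences at these energies. First, for $R\geq R_0$ the region $\Zc_+(R,J)$ is invariant in positive time, and there $|\bar x(t,w)|$ is non-decreasing, with $|\bar x(t,w)|^2\geq|x|^2+2Et^2$. Second, the times that a trajectory spends in $\{|x|\leq R_0\}$ form an interval. Third, a piece of trajectory contained in $\{R_0\leq|x|\leq R\}$ has duration $O(R)$.

From now on, except in Section \ref{sec-nec}, we assume \eqref{D} and \eqref{A}. We take $R_0$ larger than the radius in \eqref{A}. For $1\leq k\leq 8$ we set $J_k=\,]E-k\e_0,E+k\e_0[$, where $\e_0\in\,]0,E/32]$ is so small that \eqref{A} holds with $J=J_8$ and that the next proposition applies. This proposition combines an argument of \cite[Section 2]{Roy14} with averaging along the flow, as in \cite{Sj}.

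\begin{proposition}\label{prop-psi}
If $\e_0$ is small enough, there are $\psi\in C^\infty(\R^{2n},\R)$ and $c>0$ such that $V_2-X\psi\geq c$ on $p^{-1}(J_8)$.
\end{proposition}

\begin{proof}
{\bf 1.} We claim that there are $\e_0,T_1,c_1>0$ with the following property: if $p(w)\in J_8$ and $|\bar x(s,w)|\leq R_0$ for $|s|\leq T_1$, then $\int_0^tV_2(\bar x(s,w))\,ds\geq c_1$ for some $t\in\,]0,T_1]$. Otherwise we find points $w_m$ with $p(w_m)\to E$, whose trajectories stay in this ball for $|s|\leq m$, and for which the integral is less than $1/m$ for all $t\in\,]0,m]$. A limit point of $(w_m)$ lies in $\Omega_b(E)$ and contradicts \eqref{D}.

Consider a piece of trajectory of duration $t$ and energy in $J_8$, contained in the ball. We discard a time $T_1$ at the beginning, then apply the claim repeatedly until less than $T_1$ remains. Each step lasts at most $T_1$ and contributes at least $c_1$. So the integral of $V_2$ over the piece is at least $c_1t/T_1-C$.

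\noindent{\bf 2.} Let $W=V_2+X(x\cdot\xi)$. Outside the ball $W\geq E/2$. The integral of $X(x\cdot\xi)$ over a time interval spent in the ball is bounded. Hence for $T$ large we have $\int_0^TW\circ\phi^{-s}\,ds\geq1$ on $p^{-1}(J_8)$. We set
\[
\psi=-x\cdot\xi+\int_0^T\Big(1-\frac sT\Big)W\circ\phi^{-s}\,ds .
\]
An integration by parts gives $V_2-X\psi=\frac1T\int_0^TW\circ\phi^{-s}\,ds\geq\frac1T$.
\end{proof}

We now show that \eqref{A} survives a certain perturbation of $V_2$. For $x\neq0$ let
\[
M(x)=|V_2(x)|+|x|^{\s_6}|\nabla V_2(x)|+|x|^{-1}.
\]
The exponent is chosen so that $|x|^{2\s_6}|\nabla^2V_2|\leq C|x|^{-1}$. By Taylor's formula, for $|x|$ large and $|x'-x|\leq\frac12|x|^{\s_6}$,
\begin{equation}\label{slow}
M(x')\asymp M(x),\qquad|V_2(x')-V_2(x)|\leq C|x'-x|\,|x|^{-\s_6}M(x).
\end{equation}
If $V_2$ were non-negative, Glaeser's inequality \cite{Gl} would give $M\leq C(V_2+|x|^{-1})$. The following lemma says that under \eqref{A} this is almost true on average.

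\begin{lemma}\label{lem-M}
Let $C_1=1+4\sqrt n$ and $M_1=(M-C_1V_2)_+$.
\begin{enumerate}[(i)]
\item For $|x|$ large we have $V_2(x)\geq-C|x|^{-\s_5}$ and $M_1(x)\leq C|x|^{-\s_5}$.
\item For $R$ large, the time integral of $M_1$ over any piece of trajectory of energy in $J_7$ contained in $\{R\leq|x|\leq2R\}$ is at most $CR^{\eta/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=R^{\s_6}$. Consider a piece of trajectory $(x(t),\xi(t))$ of energy in $J_8$ contained in $\{R/2\leq|x|\leq4R\}$, and let $f(t)=V_2(x(t))$. As $f^{(k)}$ is the value of $X^kV_2$ along the trajectory, we have $|f^{(k)}|\leq C_kR^{-\rho-k}$. By \eqref{virial}, any subinterval $[t_1,t_2]$ splits into an interval where $x\cdot\xi\leq0$ and an interval where $x\cdot\xi\geq0$. Assumption \eqref{A} applies to the second one, and to the first one after the time reversal $(t,\xi)\mapsto(-t,-\xi)$. Thus
\begin{equation}\label{sublog}
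\int_{t_1}^{t_2}f(t)\,dt\geq-C\ln R .
\end{equation}

\noindent{\bf 1.} Let $|x|=R$ and take a trajectory of energy $E$ with $x(0)=x$. Then $\int_{-L}^Lf=2L\,(V_2(x)+O(R^{-1}))$, so \eqref{sublog} gives $V_2(x)\geq-CL^{-1}\ln R\geq-CR^{-\s_5}$. For any unit vector $e$ we deduce
\[
Le\cdot\nabla V_2(x)\leq V_2(x)-V_2(x-Le)+CR^{-1}\leq V_2(x)+CR^{-\s_5}.
\]
Hence $M\leq2V_2+CR^{-\s_5}$ at $x$. Using the lower bound on $V_2$ once more, we obtain (i).

\noindent{\bf 2.} We prove that for any piece of trajectory as at the beginning of the proof
\begin{equation}\label{negpart}
\int f(t)_-\,dt\leq CR^{\eta/2}.
\end{equation}
We cut the time interval into $O(R^{\eta/4})$ intervals of length at most $R^{1-\eta/4}$, and fix an integer $k\geq4/\eta$. On each of them $f$ differs by $O(R^{-1})$ from a Taylor polynomial $P$ of degree less than $k$. The set $\{P<0\}$ is a union of at most $k$ intervals, and \eqref{sublog} applies to each of these. So the integral of $P_-$, and then that of $f_-$, is $O(\ln R)$ on each small interval. Summing gives \eqref{negpart}.

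\noindent{\bf 3.} Let $(x(t),\xi(t))$, $0\leq t\leq T$, be as in (ii), so that $T\leq CR$. Let $e$ be a vector of the canonical basis or its opposite, and set $x_e(t)=\bar x(t,x(0)+Le,\xi(0))$. The difference $y=x_e-x$ satisfies $y(0)=Le$, $\dot y(0)=0$, and $|\ddot y|\leq CR^{-2-\rho}L$ as long as $|y|\leq2L$. Hence $|y-Le|\leq CR^{-\rho}L$ on $[0,T]$. For $R$ large the new trajectory has energy in $J_8$ and stays in $\{R/2\leq|x|\leq4R\}$, so it satisfies \eqref{negpart}. At each time, Taylor's formula gives
\[
-Le\cdot\nabla V_2(x)\leq|V_2(x)|+V_2(x_e)_-+CR^{-\rho}L|\nabla V_2(x)|+CR^{-1}.
\]
For one of the $2n$ vectors $e$, the left-hand side is at least $L|\nabla V_2(x)|/\sqrt n$. So for $R$ large
\[
L|\nabla V_2(x)|\leq2\sqrt n\,\Big(|V_2(x)|+\sum_eV_2(x_e)_-+CR^{-1}\Big).
\]
Since $|x|^{\s_6}\leq2L$ and $|V_2|=V_2+2(V_2)_-$, we get
\[
M_1(x)\leq C\Big(V_2(x)_-+\sum_eV_2(x_e)_-+R^{-1}\Big),
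\]
and (ii) follows from \eqref{negpart}.
\end{proof}

\begin{proposition}\label{prop-stable}
Let $N>0$ and $F_N=V_2-N|x|^{-\eta}M$. There are $R,C>0$ such that $F_N(x)\geq-C|x|^{-\s_5}$ for $|x|\geq R$, and
\[
\forall w\in\Zc_+(R,J_7),\ \forall t\geq0,\quad\int_0^tF_N(\bar x(s,w))\,ds\geq-\kappa\ln|\bar x(t,w)|-C .
\]
\end{proposition}

\begin{proof}
We have
\[
F_N\geq(1-NC_1|x|^{-\eta})V_2-N|x|^{-\eta}M_1,
\]
so the first claim follows from Lemma \ref{lem-M}(i). By Lemma \ref{lem-M}(ii), the integral of $|x|^{-\eta}M_1$ along an outgoing trajectory is at most $C\sum_{j\geq0}2^{-j\eta/2}$. For $R$ large, the function $g(s)=1-NC_1|\bar x(s,w)|^{-\eta}$ is non-decreasing with values in $[0,1]$. By the second mean value theorem there is $\tau\in[0,t]$ such that
\[
\int_0^tg(s)V_2(\bar x(s,w))\,ds=g(t)\int_\tau^tV_2(\bar x(s,w))\,ds .
\]
We conclude by applying \eqref{A} to $\phi^\tau(w)$.
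\end{proof}

\section{Pseudo-trajectories in the outgoing region}\label{sec-pseudo}

Let $F=F_1=V_2-|x|^{-\eta}M$. For $R_1$ large we consider the open sets
\[
\Vc=\{|x|>R_1,\ p\in J_6\},\qquad\Uc=\Vc\cap\{x\cdot\xi>0\}.
\]
We measure a tangent vector $Y=(y,\zeta)$ at the point $(x,\xi)$ by
\[
|Y|_x=|x|^{-\s_4}\big(|y|+|x||\zeta|\big).
\]
A \emph{path} is a continuous and piecewise $C^1$ map $s\mapsto w(s)=(x(s),\xi(s))$ from some interval $[0,t]$, $t\geq0$, to $\Uc$. Its \emph{defect} on $[s_1,s_2]$ and its \emph{action} are respectively
\[
\Dc(s_1,s_2)=\int_{s_1}^{s_2}\big|\dot w(s)-X(w(s))\big|_{x(s)}\,ds\qquad\text{and}\qquad\int_0^tF(x(s))\,ds+\Dc(0,t).
\]

\begin{proposition}\label{prop-action}
There is $C_2\geq 0$ such that, for all $R_1$ large enough, the action of any path is at least $-\kappa\ln|x(t)|-C_2$.
\end{proposition}

\begin{proof}
The constants below depend neither on the path nor on $R_1$. We write $r(s)=|x(s)|$ and $\dot w-X(w)=(e_x,e_\xi)$. In the first three steps we assume that
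\begin{equation}\label{small}
\forall s\in[0,t],\quad\Dc(s,t)\leq r(s)^\eta .
\end{equation}

\noindent{\bf 1.} Since $x\cdot\xi>0$, we have $\dot r\geq-|e_x|$. For $s\leq s'$ this gives $r(s')^{1-\s_4}\geq r(s)^{1-\s_4}-r(s)^\eta$. As $\eta<1-\s_4$, we get $r(s')\geq r(s)/2$ if $R_1$ is large. The times at which $2^j\leq r\leq2^{j+1}$ contribute at most $2^{(j+1)\eta}$ to the defect, by \eqref{small} applied to the first of them. Now $r\leq2r(s)$ on $[0,s]$ and $r\geq r(s)/2$ on $[s,t]$. Summing over $j$ we obtain
\begin{equation}\label{errors}
\int_0^s\big(|e_x|+r|e_\xi|\big)\leq Cr(s)^{\s_5},\qquad\int_s^t|e_\xi|\leq Cr(s)^{\s_5-1}.
\end{equation}
By \eqref{virial}, $\frac d{ds}(x\cdot\xi)\geq E-C(|e_x|+r|e_\xi|)$. Integrating, we find $s\leq Cr(s)$. We also have $r(0)\leq2r(s)$ and $r(s)\leq r(0)+Cs+Cr(s)^{\s_5}$. Therefore
\[
r(s)\asymp\ell(s):=r(0)+s .
\]

\noindent{\bf 2.} We look for a true trajectory with the same initial position and the same final momentum as the path. For $y\in C^0([0,t],\R^n)$ we set $\nr y_*=\sup\ell^{-\s_5}|y|$ and
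\[
\zeta_y(s)=\int_s^t\big(\nabla V_1(x+y)-\nabla V_1(x)+e_\xi\big),\qquad\Phi(y)(s)=\int_0^s(2\zeta_y-e_x).
\]
By \eqref{errors}, $|\zeta_0|\leq C\ell^{\s_5-1}$ and $\nr{\Phi(0)}_*\leq C_0$ for some constant $C_0$. On the ball $\nr y_*\leq2C_0$ we have $|y|\leq r/2$ if $R_1$ is large, and hence
\[
|\zeta_y(s)-\zeta_{y'}(s)|\leq C\nr{y-y'}_*\int_s^\infty\ell^{\s_5-2-\rho}\leq CR_1^{-\rho}\,\ell(s)^{\s_5-1}\nr{y-y'}_* .
\]
So $\Phi$ is $CR_1^{-\rho}$-Lipschitz on this ball, and for $R_1$ large it has a fixed point $y$ there. Then $(\tilde x,\tilde\xi)=(x+y,\xi+\zeta_y)$ is an integral curve of $X$, and
\begin{equation}\label{shadow}
\tilde x(0)=x(0),\qquad|\tilde x-x|\leq Cr^{\s_5},\qquad|\tilde\xi-\xi|\leq Cr^{\s_5-1}.
\end{equation}
In particular its energy is in $J_7$ if $R_1$ is large.

\noindent{\bf 3.} Since $\s_5-\s_6=-\eta$, \eqref{slow} and \eqref{shadow} give $F(x(s))\geq F_N(\tilde x(s))$ for some constant $N$. We take $R_1$ larger than twice the radius given by Proposition \ref{prop-stable} for this $N$. Let $\tau$ be the first time at which $\tilde x\cdot\tilde\xi\geq0$, or $\tau=t$ if there is none. We have $\tilde x(0)\cdot\tilde\xi(0)\geq-Cr(0)^{\s_5}$, so $\tau\leq Cr(0)^{\s_5}$ by \eqref{virial}. We use the pointwise bound of Proposition \ref{prop-stable} on $[0,\tau]$, and its integral bound on $[\tau,t]$. This gives a constant $C_2\geq0$ such that, under \eqref{small},
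\begin{equation}\label{good}
\int_0^tF(x(s))\,ds\geq-\kappa\ln r(t)-C_2 .
\end{equation}

\noindent{\bf 4.} We take $R_1$ so large that $R^\eta\geq\kappa\ln R+C_2$ for $R\geq R_1$, and consider a path for which \eqref{small} fails. Let $t_1<t$ be the largest $s$ such that $\Dc(s,t)=r(s)^\eta$. The restriction of the path to $[t_1,t]$ satisfies \eqref{small}. By \eqref{good} its action is at least
\[
-\kappa\ln r(t)-C_2+r(t_1)^\eta\geq-\kappa\ln r(t)+\kappa\ln r(t_1).
\]
We repeat the argument on $[0,t_1]$. Each step removes a defect at least equal to 1, so after finitely many steps the remaining path satisfies \eqref{small}, and hence \eqref{good}. When we add the lower bounds, the intermediate logarithms cancel and we get the result.
\end{proof}

\begin{corollary}\label{cor-G0}
If $R_1$ is large enough, there is a locally Lipschitz function $G_0:\Vc\to\R$ such that $|G_0|\leq\kappa\ln|x|+C$ and, almost everywhere,
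\[
XG_0\leq V_2-|x|^{-\eta}M\qquad\text{and}\qquad\forall Y\in\R^{2n},\quad|dG_0(Y)|\leq C|Y|_x .
\]
\end{corollary}

\begin{proof}
For $w\in\Uc$, let $G_+(w)$ be the infimum of the actions of the paths which end at $w$. By Proposition \ref{prop-action}, $-\kappa\ln|x|-C_2\leq G_+\leq0$. By concatenation, the increment of $G_+$ along a path is at most its action. If we run along a segment in a time which goes to 0, the action goes to the length of the segment for $|\cdot|_x$. So $G_+$ is locally Lipschitz, and $|dG_+(Y)|\leq|Y|_x$ wherever it is differentiable. Using short pieces of trajectories, we also get $XG_+\leq F$ at these points.

Let $g=-|x|^{-\s_4}\,x\cdot\xi$. We set $G_0=\max(G_+-1,g)$ on $\Uc$, and extend it to $\Vc$ as an odd function of $\xi$ which vanishes when $x\cdot\xi=0$. It is equal to $g$ near $\{x\cdot\xi=0\}$, so it is locally Lipschitz, and $|G_0|\leq\kappa\ln|x|+C_2+1$. The map $\xi\mapsto-\xi$ reverses $X$, so it is enough to check the two inequalities on $\Uc$. They hold for $G_+$, and it remains to check them for $g$ where $g\geq G_+-1$. It is clear that $|dg(Y)|\leq C|Y|_x$. Moreover $|g|\leq\kappa\ln|x|+C_2+1$ at such points. Since $F\geq-C|x|^{-\s_5}$, we have there, for $R_1$ large,
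\[
Xg\leq-|x|^{-\s_4}\big(E-2g^2|x|^{2\s_4-2}\big)\leq-\frac E2|x|^{-\s_4}\leq F .\qedhere
\]
\end{proof}

To state the smooth version of this corollary we introduce our symbols. Let
\[
D^{\alpha,\beta}=\jb x^{\s_1|\alpha|-(1-\s_1)|\beta|}\,\partial_x^\alpha\partial_\xi^\beta .
\]
If $m>0$ is a function on an open subset of $\R^{2n}$, we denote by $S(m)$ the set of smooth functions $a$ such that $|D^{\alpha,\beta}a|\leq C_{\alpha,\beta}\,m$ for all $\alpha,\beta\in\N^n$. We call $m$ a \emph{weight} if $m\in S(m)$ and $|\ln m|\leq C\ln(2+|x|)$. The first condition means that $D^{\alpha,\beta}\ln m$ is bounded for each $(\alpha,\beta)\neq0$. Sums, products and real powers of weights are weights.

We say that $a$ is \emph{tame of order} $s$ if $|\partial_x^\alpha\partial_\xi^\beta a|\leq C_{\alpha,\beta}\jb x^{s-|\alpha|}\ln(2+|x|)$ for all $\alpha,\beta$. As $1-\s_1>\frac13$, such a function satisfies
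\begin{equation}\label{tame}
D^{\alpha,\beta}a=O\big(\jb x^{s-\frac13}\big)\quad\text{for }(\alpha,\beta)\neq0 .
\end{equation}
For $k=2,3,4$ we fix $\chi_k\in C_0^\infty(J_{k+1},[0,1])$ equal to 1 on $J_k$. Then $\chi_k(p)$ is tame of order 0.

\begin{proposition}\label{prop-G}
There are $G\in C^\infty(\R^{2n},\R)$ and $R_2>R_1$ with the following properties.
\begin{enumerate}[(i)]
\item $|G|\leq\kappa\ln\jb x+C$, and $e^G$ is a weight on $\R^{2n}$.
\item On $\{|x|>R_2,\ p\in J_4\}$ the function $b_0=V_2-XG$ is a weight, and $c|x|^{-\eta}M\leq b_0\leq C$.
\end{enumerate}
\end{proposition}

The function $G$ is a local average of $G_0$. The proof is given in Appendix \ref{app}.

\section{Uniform resolvent estimates}\label{sec-res}

Theorems \ref{th-besov} and \ref{th-lap} are obtained by adding different corrections to $G$. We treat them together.

\begin{definition}\label{def-adm}
A pair $(\Theta,\omega)$ is \emph{admissible} if $\Theta$ is real and tame of order 0 on $\R^{2n}$, $\omega$ is a bounded weight which depends only on $x$, and
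\[
-X\Theta\geq\omega-C\jb x^{-1-2\eta}\quad\text{on }p^{-1}(J_4).
\]
\end{definition}

In what follows, the constants and the bound on $h$ depend on $(\Theta,\omega)$ only through the constants involved in this definition. We set $\Tc q=V_2q-Xq$. Our first task is to deal with bounded values of $x$.

\begin{proposition}\label{prop-q}
Let $(\Theta,\omega)$ be admissible. There are weights $q$ and $b$ on $\R^{2n}$ such that $q\asymp e^{G+\Theta}$, $\Tc q=bq$ on $p^{-1}(J_3)$, and
\begin{equation}\label{lowb}
c\big(\omega+\jb x^{-1-\eta}+\jb x^{\frac12}|\nabla V_2|\big)\leq b\leq C .
\end{equation}
\end{proposition}

\begin{proof}
Let $q_\infty=e^{G+\Theta}$, which is a weight on $\R^{2n}$. Until the last step, all the computations are made on $p^{-1}(J_4)$.

\noindent{\bf 1.} For $|x|>R_2$ we have $\Tc q_\infty=b_1q_\infty$ with $b_1=b_0-X\Theta$. Recall that $b_0\geq c(|x|^{-1-\eta}+|x|^{1/2}|\nabla V_2|)$. So there is $R_3>R_2$ such that $b_1\geq\frac12b_0+\omega$ for $|x|\geq R_3$. Since $X\Theta$ is tame of order $-1$, \eqref{tame} shows that $b_1$ is a bounded weight in this region.

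\noindent{\bf 2.} Let $\e=\sqrt E/8$. Let $\varphi\in C^\infty(\R,[0,1])$ be non-increasing, equal to 1 on $]-\infty,\e]$ and to 0 on $[2\e,+\infty[$. We set
\[
\tau=\frac{x\cdot\xi+R'}{\jb x},\qquad\chi_-=\varphi(\tau),
\]
where $R'$ is so large that $\tau\geq3\e$ for $|x|\leq R_3$. Where $\e\leq\tau\leq2\e$, \eqref{virial} gives $\jb xX\tau\geq E-4\e\sqrt{2E}>0$. So $X\chi_-\leq0$, and
\[
\Tc(\chi_-q_\infty)\geq\chi_-b_1q_\infty\geq0 .
\]
Moreover $\chi_-=1$ when $x\cdot\xi\leq0$ and $|x|\geq R_4:=\max(R_3,R'/\e)$.

\noindent{\bf 3.} Let $\theta\in C_0^\infty(\R^n,[0,1])$ be a non-increasing function of $|x|$, equal to 1 for $|x|\leq R_4$. By Proposition \ref{prop-psi}, $\Tc(\theta e^\psi)\geq(c\theta-X\theta)e^\psi$. This has a positive lower bound for $|x|\leq R_4$. It can be negative only on a bounded set where $x\cdot\xi<0$ and $|x|\geq R_4$, and there $\chi_-=1$. So we can choose $N_1>0$, and then $N_2>0$, such that
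\[
\Tc(q_\infty+N_1\theta e^\psi)\geq1\ \text{ for }|x|\leq R_3,\qquad\Tc(N_1\theta e^\psi+N_2\chi_-q_\infty)\geq0\ \text{ for all }x .
\]

\noindent{\bf 4.} The function
\[
q=q_\infty+\chi_4(p)\big(N_1\theta e^\psi+N_2\chi_-q_\infty\big)
\]
is a weight on $\R^{2n}$, and $q\asymp q_\infty$. On $p^{-1}(J_4)$ let $b_2=\Tc q/q$. Then $b_2\geq c$ for $|x|\leq R_3$, and $b_2\geq cb_1$ for $|x|\geq R_3$. Outside the support of $\theta$ we have $b_2=b_1-X\ln(1+N_2\chi_-)$, and the last term is tame of order $-1$. So $b_2$ is a weight on $p^{-1}(J_4)$ and satisfies \eqref{lowb} there. Finally we set $b=\exp(\chi_3(p)\ln b_2)$, extended by 1. This is a weight on $\R^{2n}$ by \eqref{tame}. It lies between $b_2$ and 1, so it satisfies \eqref{lowb}.
\end{proof}

The classes $S(m)$ are those of the Weyl calculus for the metric
\[
g=\jb x^{-2\s_1}dx^2+\jb x^{2-2\s_1}d\xi^2 .
\]
This is the usual metric of type $(\s_1,1-\s_1)$ with the roles of $x$ and $\xi$ exchanged. It is slowly varying and temperate, and its symplectic dual is $g^*=\jb x^{4\eta}g$. Any weight $m$ in our sense is $g$-continuous and temperate. Indeed $m(w)\asymp m(w')$ if $g_w(w-w')$ is small, and otherwise $\jb x$ and $\jb{x'}$ are $O\big((1+g^*_w(w-w'))^N\big)$ for some $N$. The powers of $\jb\xi$ are also $g$-continuous and temperate.

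We can therefore use \cite[Theorems 18.5.4, 18.6.2 and 18.6.3]{Ho}, after the scaling $\xi\mapsto h\xi$. They give the following, uniformly in $h\in\,]0,1]$. Operators with symbols in $S(m)$ preserve $\Sc$ and $\Sc'$. Those with symbols in $S(1)$ are bounded on $L^2$. If $a_j\in S(m_j)$, then $\Op(a_1)\Op(a_2)$ has a symbol in $S(m_1m_2)$, which differs from the first $k$ terms of the Moyal expansion by an element of $h^kS(m_1m_2\jb x^{-2k\eta})$. For a weight $m$ and $u\in\Sc$ we set
\[
\nr u_m=\nr{\Op(m)u}.
\]
The next lemma is standard.

\begin{lemma}\label{lem-calc}
Let $m,m'$ be weights on $\R^{2n}$, $a\in S(m)$ and $a'\in S(mm')$. For small $h$ and $u,v\in\Sc$ we have
\[
\nr{\Op(a)u}\leq C\nr u_m,\qquad|\jb{\Op(a')u,v}|\leq C\nr u_m\nr v_{m'}.
\]
In particular $\nr u_{m'}\leq C\nr u_m$ if $m'/m$ is bounded.
\end{lemma}

\begin{proof}
We have $\Op(m)\Op(1/m)=1+hT$ and $\Op(1/m)\Op(m)=1+hT'$, where $T$ and $T'$ have symbols in $S(1)$. Since $\jb x^s$ is a weight, they are uniformly bounded on each $L^{2,s}$. Let $N\geq0$ be such that $1/m\leq C\jb x^N$. For small $h$, the second identity shows that $\Op(m)$ is injective on $L^{2,-N}$. The first one then gives
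\[
u=\Op(1/m)u_1,\qquad u_1=(1+hT)^{-1}\Op(m)u,\qquad\nr{u_1}\leq2\nr u_m .
\]
We write $v$ in the same way with $m'$. It remains to note that the operators $\Op(a)\Op(1/m)$ and $\Op(1/m')\Op(a')\Op(1/m)$ are uniformly bounded on $L^2$.
\end{proof}

From now on $I=J_1$.

\begin{proposition}\label{prop-apriori}
Let $(\Theta,\omega)$ be admissible and $m_\pm=e^{G+\Theta}\omega^{\pm1/2}$. For small $h$, $z\in\C_{I,+}$ and $u\in\Sc$ we have
\[
\nr u_{m_+}\leq\frac Ch\nr{(H_h-z)u}_{m_-}.
\]
\end{proposition}

\begin{proof}
Let $q$ and $b$ be given by Proposition \ref{prop-q}. We set $m=qb^{1/2}$, $m'=qb^{-1/2}$ and $f=(H_h-z)u$. By \eqref{lowb} we have $m_+\leq Cm$, $m\leq Cm'$ and $m'\leq Cm_-$. So it is enough to prove that $\nr u_m\leq Ch^{-1}\nr f_{m'}$. Let $a=\chi_2(p)q$ and $A=\Op(a)$.

\noindent{\bf 1.} We claim that
\begin{equation}\label{comm}
-\frac ih[H_1^h,A]+AV_2=\Op\big(\chi_2(p)qb+hr\big),\qquad r\text{ bounded in }S(qb).
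\end{equation}
The leading symbol is $\Tc a=\chi_2(p)qb$, and the commutator with $-h^2\Delta$ produces no other term. Up to numerical factors, the other terms of the expansion are
\[
h^{|\alpha|-1}\,\partial^\alpha V_1\,\partial_\xi^\alpha a\quad(|\alpha|\geq3)\qquad\text{and}\qquad h^{|\alpha|}\,\partial^\alpha V_2\,\partial_\xi^\alpha a\quad(|\alpha|\geq1).
\]
For $|\alpha|\geq2$ they belong to $hS(q\jb x^{-\rho-2\s_1})$, which is contained in $hS(qb)$ by \eqref{lowb}. For $|\alpha|=1$ we use $\partial_\xi a\in S(q\jb x^{1/2})$ and $\nabla V_2\in S(\jb x^{-1/2}b)$. The latter follows from \eqref{lowb}, since $D^{\alpha',0}\nabla V_2=O(\jb x^{-3/2-11\eta})$ for $\alpha'\neq0$. Finally the remainder after $k$ terms is in $h^{k-1}S(q\jb x^{-2k\eta})$, hence in $hS(qb)$ for $k$ large. This proves \eqref{comm}.

\noindent{\bf 2.} By \eqref{comm},
\[
\frac ihAf=\frac ih(H_1^h-z)Au+\Op\big(\chi_2(p)qb+hr\big)u .
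\]
We take the real part of the inner product with $Au$. The first term on the right contributes $h^{-1}\Im z\nr{Au}^2\geq0$. The operator $A$ is symmetric, the symbol of $A^2$ is in $S(mm')$, and the symbol of $A\Op(\chi_2(p)qb+hr)$ is $\chi_2(p)^2m^2$ modulo $hS(m^2)$. Lemma \ref{lem-calc} gives
\[
\jb{\Op(\chi_2(p)^2m^2)u,u}\leq\frac Ch\nr f_{m'}\nr u_m+Ch\nr u_m^2 .
\]

\noindent{\bf 3.} On the support of $1-\chi_2(p)^2$ we have $|p-z|\geq c\jb\xi^2$. So $e_z=(1-\chi_2(p)^2)m^2/(p-z)$ is in $S(m^2\jb\xi^{-2})$, uniformly in $z\in\C_{I,+}$. The symbol of $\Op(e_z)(H_h-z)$ is $(1-\chi_2(p)^2)m^2$ modulo $hS(m^2)$, again uniformly. Hence
\[
\jb{\Op\big((1-\chi_2(p)^2)m^2\big)u,u}\leq C\nr f_{m'}\nr u_m+Ch\nr u_m^2 .
\]
We add the last two inequalities. Since $\jb{\Op(m^2)u,u}\geq(1-Ch)\nr u_m^2$, the result follows for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-besov}]
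{\bf 1.} For $R\geq1$ let
\[
\Theta_R=-\chi_4(p)\frac{x\cdot\xi}{(R^2+|x|^2)^{1/2}},\qquad\omega_R=\frac{ER^2}{(R^2+|x|^2)^{3/2}} .
\]
The function $\Theta_R$ is bounded and tame of order 0, uniformly in $R$. On $p^{-1}(J_4)$ we have $2|\xi|^2\geq E-C\jb x^{-\rho}$, and so
\[
-X\Theta_R=\frac{2|\xi|^2R^2+2\big(|x|^2|\xi|^2-(x\cdot\xi)^2\big)}{(R^2+|x|^2)^{3/2}}-\frac{x\cdot\nabla V_1}{(R^2+|x|^2)^{1/2}}\geq\omega_R-C\jb x^{-1-\rho}.
\]
Thus $\Theta=\Theta_{2^j}+\Theta_{2^k}$ and $\omega=\omega_{2^j}+\omega_{2^k}+\jb x^{-2}$ form an admissible pair, uniformly in $j,k\in\N$. We have $c\jb x^{-\kappa}\leq e^{G+\Theta}\leq C\jb x^\kappa$. By Proposition \ref{prop-apriori} and Lemma \ref{lem-calc}, there are $h_0$ and $C$ independent of $j,k$ such that for $h\leq h_0$, $z\in\C_{I,+}$ and $u\in\Sc$
\begin{equation}\label{jk}
\nr{\omega^{1/2}\jb x^{-\kappa}u}\leq\frac Ch\nr{\omega^{-1/2}\jb x^\kappa(H_h-z)u}.
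\end{equation}

\noindent{\bf 2.} The potentials vanish at infinity, so $H_h-z:H^2\to L^2$ is a Fredholm operator of index 0 when $\Im z>0$. If $u\in H^2$ and $f=(H_h-z)u\in\Sc$, then
\[
u=(-h^2\Delta-z)^{-1}\big(f-(V_1-ihV_2)u\big).
\]
Each use of this identity gains two derivatives and a factor $\jb x^{-\rho}$, so $u\in\Sc$. Then \eqref{jk} shows that $H_h-z$ is injective. It is therefore invertible, and its inverse preserves $\Sc$.

\noindent{\bf 3.} By \eqref{jk} and density, the operator $\omega^{1/2}\jb x^{-\kappa}(H_h-z)^{-1}\jb x^{-\kappa}\omega^{1/2}$ has norm at most $C/h$. Since $\omega\geq c2^{-j}$ on $\Cc_j$ and $\omega\geq c2^{-k}$ on $\Cc_k$, we get
\[
\nr{\mathbf 1_{\Cc_j}\jb x^{-\kappa}(H_h-z)^{-1}\jb x^{-\kappa}\mathbf 1_{\Cc_k}}\leq\frac Ch\,2^{\frac{j+k}2}.
\]
We apply this to the dyadic pieces of $f\in B$, sum over $k$, and take the supremum over $j$.
\end{proof}

\section{Limiting absorption principle}\label{sec-lap}

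To iterate Proposition \ref{prop-apriori} we use weights of variable order, as is customary in the scattering calculus (see the introduction of \cite{Vasy}).

\begin{proof}[Proof of Theorem \ref{th-lap}]
{\bf 1.} Let $s=\delta-\kappa-\frac k2>\frac{k-1}2$. For $t\in\R$ we set
\[
\tau=\chi_4(p)\frac{x\cdot\xi}{\jb x\sqrt p},\qquad\Theta^t=(t-s\tau)\ln\jb x,\qquad\mu_t=e^{G+\Theta^t}=\jb x^t\mu_0 .
\]
The function $\Theta^t$ is tame of order 0, and $|\tau|\leq1+C\jb x^{-\rho}$. On $p^{-1}(J_4)$ we have
\[
X\ln\jb x=\frac{2\sqrt p}{\jb x}\,\tau,\qquad X\tau=\frac{2\sqrt p}{\jb x}\big(1-\tau^2+O(\jb x^{-\rho})\big).
\]
When $\ln\jb x\geq1$ this gives
\begin{align*}
-X\Theta^t&=\frac{2\sqrt p}{\jb x}\Big(s\tau^2-t\tau+s(1-\tau^2)\ln\jb x\Big)+O\big(\jb x^{-1-\rho/2}\big)\\
&\geq\frac{\sqrt E\,(s-|t|)}{\jb x}-C\jb x^{-1-\rho/2}\qquad\text{for }|t|<s .
\end{align*}
So $(\Theta^t,\sqrt E\,(s-|t|)\jb x^{-1})$ is admissible for $|t|<s$. By Proposition \ref{prop-apriori},
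\[
\forall f\in\Sc,\quad\nr{(H_h-z)^{-1}f}_{\mu_{t-1/2}}\leq\frac Ch\nr f_{\mu_{t+1/2}} .
\]
We use this successively for $t=\frac{k-1}2,\frac{k-3}2,\dots,-\frac{k-1}2$. Since $\mu_{k/2}\leq C\jb x^\delta$ and $\mu_{-k/2}\geq c\jb x^{-\delta}$, Lemma \ref{lem-calc} gives (i).

\noindent{\bf 2.} Fix $h$ small and let $\mathcal R_\delta(z)=\jb x^{-\delta}(H_h-z)^{-1}\jb x^{-\delta}$. By (i) with $k=2$, the map $\mathcal R_{\kappa+2}$ has a bounded derivative on the convex set $\C_{I,+}$. Hence $\mathbf 1_{|x|\leq R}\,\mathcal R_\delta(z)\mathbf 1_{|x|\leq R}$ is Lipschitz in $z$ for any $R$ and $\delta$. Let $\kappa+\frac12<\delta'<\delta$. Since $\mathcal R_{\delta'}$ is bounded on $\C_{I,+}$, these truncations converge to $\mathcal R_\delta$ in norm as $R\to\infty$, uniformly in $z$. So $\mathcal R_\delta$ is uniformly continuous on $\C_{I,+}$, and (ii) follows.
\end{proof}

\section{Necessity of the assumptions}\label{sec-nec}

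We no longer assume \eqref{D} or \eqref{A}. We first show that \eqref{R} implies the same estimate for the transport equation along each trajectory. The combination of coherent states with Plancherel's theorem in time is borrowed from earlier work on lower bounds for resolvents, see \cite{BBR,Le}.

\begin{proposition}\label{prop-transport}
Assume \eqref{R}, with a bounded open interval $I$ and a constant $c$. Let $w\in p^{-1}(I)$ and $x(t)=\bar x(t,w)$. For $\beta>0$ and $g\in C_0^\infty(\R)$ we have
\[
\int_\R\jb{x(t)}^{-2\delta}|g(t)|^2\,dt\leq c^2\int_\R\jb{x(t)}^{2\delta}\big|g'(t)+(V_2(x(t))+\beta)g(t)\big|^2dt .
\]
\end{proposition}

\begin{proof}
Write $w=(x_0,\xi_0)$ and $\lambda_0=p(w)$. Let
\[
\varphi_h(t)=e^{-\frac{it}hH_1^h}\varphi_h^0,\qquad\varphi_h^0(x)=(\pi h)^{-\frac n4}e^{\frac ihx\cdot\xi_0-\frac{|x-x_0|^2}{2h}} .
\]
We have $\nr{(H_1^h-\lambda_0)\varphi_h(t)}=O(\sqrt h)$ uniformly in $t$. For any continuous function $\theta$ of polynomial growth,
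\begin{equation}\label{hepp}
\int_{\R^n}\theta\,|\varphi_h(t)|^2\,dx\xrightarrow[h\to0]{}\theta(x(t)),\quad\text{locally uniformly in }t .
\end{equation}
This is the classical limit of coherent states, which goes back to \cite{Hepp}. (After a translation by $\phi^t(w)$, a dilation by $\sqrt h$ and a change of phase, $\varphi_h(t)$ solves a Schr\"odinger equation whose potential vanishes to second order at 0 and whose derivatives of order at least 2 are bounded uniformly in $h$. By Gronwall's lemma it stays bounded in $\Sc$ for bounded times.)

Let $u(t)=g(t)\varphi_h(t)$. Then
\[
\Big(\partial_t+\frac ihH_h+\beta\Big)u=f,\qquad f(t)=\big(g'(t)+(V_2+\beta)g(t)\big)\varphi_h(t).
\]
With the unitary transform $\hat u(\lambda)=(2\pi h)^{-1/2}\int e^{it\lambda/h}u(t)\,dt$, this reads $\frac ih(H_h-\lambda-ih\beta)\hat u(\lambda)=\hat f(\lambda)$. So \eqref{R} gives $\Vert\jb x^{-\delta}\hat u(\lambda)\Vert\leq c\Vert\jb x^\delta\hat f(\lambda)\Vert$ for $\lambda\in I$. On the other hand $(\lambda-\lambda_0)\hat u$ is the transform of $(ih\partial_t-\lambda_0)u$, which is $O(\sqrt h)$ in $L^2(\R^{1+n})$. Thus $\int_{\R\setminus I}\nr{\hat u(\lambda)}^2d\lambda=O(h)$. By Plancherel's theorem
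\[
\int_\R\nr{\jb x^{-\delta}u(t)}^2dt\leq c^2\int_\R\nr{\jb x^\delta f(t)}^2dt+O(h).
\]
We let $h$ go to 0 and use \eqref{hepp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(ii)]
We may assume that $I$ is an open interval contained in $[3E/4,5E/4]$. For $w\in p^{-1}(I)$ and $0\leq\beta\leq\beta_1:=\nr{V_2}_\infty+1$, we set
\[
v_\beta(t)=\exp\Big(-\beta t-\int_0^tV_2(x(s))\,ds\Big).
\]

\noindent{\bf 1.} Suppose that $\beta>0$ and that $v_\beta$ decays exponentially as $t\to+\infty$. We apply Proposition \ref{prop-transport} to $g=\theta v_\beta$, where the cut-off $\theta$ is supported in $[s,T+1]$, is equal to 1 on $[s+1,T]$, and satisfies $|\theta'|\leq2$. Then $g'+(V_2+\beta)g=\theta'v_\beta$. On a time interval of length 1, both $v_\beta(t)$ and $\jb{x(t)}$ vary by a bounded factor. Moreover $\jb{x(t)}$ grows at most linearly. Letting $T\to+\infty$ we get
\begin{equation}\label{datko}
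\forall s\geq0,\quad\int_s^\infty\jb{x(t)}^{-2\delta}v_\beta(t)^2\,dt\leq C\jb{x(s)}^{2\delta}v_\beta(s)^2,
\end{equation}
with $C$ independent of $w$, $s$ and $\beta$.

\noindent{\bf 2.} Let $w\in\Zc_+(R_0,I)$. Then $V_2(x(t))\to0$, so $v_\beta$ decays exponentially for each $\beta>0$. By monotone convergence,
\begin{equation}\label{necessary}
\int_0^\infty\jb{x(t)}^{-2\delta}v_0(t)^2\,dt\leq C\jb{x(0)}^{2\delta}.
\end{equation}
Keeping only the integral over $[t,t+1]$, we find $v_0(t)\leq C\jb{x(0)}^\delta\jb{x(t)}^\delta\leq C\jb{x(t)}^{2\delta}$. This is \eqref{A} with $\kappa=2\delta$.

\noindent{\bf 3.} Let $w\in\Omega_b(E)$, and let $\beta>0$ be such that $v_\beta$ decays exponentially. As $x(t)$ is bounded, \eqref{datko} shows that $\Psi(s)=\int_s^\infty v_\beta^2$ satisfies $\Psi\leq-C'\Psi'$, with $C'$ independent of $\beta$. So $v_\beta(s)^2\leq C\Psi(s)=O(e^{-s/C'})$. Consequently $v_{\beta'}$ decays exponentially for all $\beta'\geq\beta-\frac1{4C'}$. We start from $\beta=\beta_1$ and, after finitely many steps, obtain that $v_0$ decays exponentially. Hence $\int_0^TV_2(x(t))\,dt\to+\infty$, and \eqref{D} holds.
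\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\gamma'>\gamma$ and $0<E'<E$. If $R$ is large and $J$ is a small neighborhood of $E$, then $V_2\geq-\gamma'/|x|$ and $X(x\cdot\xi)\geq2E'$ on $\Zc_+(R,J)$. A trajectory starting there satisfies $|x(t)|^2\geq R^2+4E't^2$. Therefore
\[
\int_0^tV_2(x(s))\,ds\geq-\frac{\gamma'}{2\sqrt{E'}}\ln(1+t)-C\qquad\text{and}\qquad1+t\leq C|x(t)| .
\]
So \eqref{A} holds for every $\kappa>\gamma/(2\sqrt E)$, and Theorem \ref{th-main}(i) gives the first statement.

Now assume that $|x|V_2(x)\to-\gamma<0$ and that \eqref{R} holds. Take $w\in\Zc_+(R_0,I)$ with energy $\lambda<E$. Since $\frac{d^2}{dt^2}|x(t)|^2\to8\lambda$, we have $|x(t)|\sim2\sqrt\lambda\,t$, and so $v_0(t)=t^{\gamma/(2\sqrt\lambda)+o(1)}$. Then \eqref{necessary} forces
\[
\delta\geq\frac12+\frac\gamma{2\sqrt\lambda}>\frac12+\frac\gamma{2\sqrt E}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-ex}
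Let us check the example \eqref{example}, where $V_2=\frac12\frac d{dr}\sin(\ln^2r)$ with $r=|x|$. On an outgoing segment of energy $\lambda$ far from the origin we can write $r(s)=(r_0^2+4\lambda s^2)^{1/2}$, with $0\leq s_1\leq s\leq s_2$. Note that $\dot r$ is non-decreasing. Let $L=\ln r(s_2)$. The part where $\dot r\leq L^{-1/2}$, if any, has duration $O(r_0L^{-1/2})$, and there $|V_2|\leq L/r_0$. On the other part $\int V_2\,ds=\frac12\int\dot r^{-1}\,d\sin(\ln^2r)$, which is $O(L^{1/2})$ by the second mean value theorem. The total integral is thus $O(L^{1/2})$, and \eqref{A} holds for every $\kappa>0$. Assumption \eqref{D} holds because there is no trapped trajectory.
\end{remark}

\appendix

\section{Regularization of the escape function}\label{app}

We prove Proposition \ref{prop-G}, starting from the function $G_0$ of Corollary \ref{cor-G0}. Let $K(v)=c\exp(-1/(1-|v|^2))$ on the unit ball of $\R^{2n}$, extended by 0 and normalized by $\int K=1$. For every $\e\in\,]0,1[$, each derivative of $K$ is $O(K^{1-\e})$. We take $\e=\eta/2$. We also set
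\[
\Lambda_x(y,\zeta)=\big(|x|^{\s_2}y,\ |x|^{\s_2-1}\zeta\big).
\]

\begin{proof}[Proof of Proposition \ref{prop-G}]
{\bf 1.} We first work with $w=(x,\xi)$ such that $|x|>R$ and $p(w)\in J_5$, where $R$ is large. For $|v|\leq1$, the point $w'=(x',\xi')=w+\Lambda_xv$ is in $\Vc$, and $|x'|\asymp|x|$. We set
\[
G_1(w)=\int K(v)\,G_0(w+\Lambda_xv)\,dv=\int\Kc(w,w')\,G_0(w')\,dw',
\]
where $\Kc(w,w')=K(v)/\det\Lambda_x$ and $v=\Lambda_x^{-1}(w'-w)$. Then $G_1$ is smooth and $|G_1|\leq\kappa\ln|x|+C$.

Below, derivatives are taken in $w$ with $w'$ fixed. For $|v|\leq1$ we have $|\partial_x^\alpha\partial_\xi^\beta v|\leq C|x|^{-\s_2|\alpha|+(1-\s_2)|\beta|}$. Since $\s_2-\s_1=\eta$, it follows that
\begin{equation}\label{kernel}
|D^{\alpha,\beta}\Kc(w,w')|\leq C_{\alpha,\beta}\,|x|^{-\eta}\,\frac{K(v)^{1-\e}}{\det\Lambda_x}\qquad\text{for }(\alpha,\beta)\neq0 .
\end{equation}
For these indices $D^{\alpha,\beta}G_1=O(|x|^{-\eta}\ln|x|)$. So $e^{G_1}$ is a weight.

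\noindent{\bf 2.} As $G_0$ is locally Lipschitz, we can differentiate the first formula for $G_1$ under the integral sign. This gives
\[
b_0(w):=V_2(x)-XG_1(w)=\int\Kc(w,w')\,Q(w,w')\,dw',
\]
where, for almost every $w'$,
\[
Q(w,w')=V_2(x)-(XG_0)(w')-dG_0(w')\big(Y(w,w')\big)
\]
and $Y=X(w)-X(w')+(X\Lambda_x)\Lambda_x^{-1}(w'-w)$. The two components of $Y$ are
\begin{align*}
Y_x&=2(\xi-\xi')+2\s_2\frac{x\cdot\xi}{|x|^2}(x'-x),\\
Y_\xi&=\nabla V_1(x')-\nabla V_1(x)+2(\s_2-1)\frac{x\cdot\xi}{|x|^2}(\xi'-\xi).
\end{align*}
On the support of $\Kc$ we have $D^{\alpha,\beta}Y_x=O(|x|^{\s_2-1})$ and $D^{\alpha,\beta}Y_\xi=O(|x|^{\s_2-2})$ for all $\alpha,\beta$, including $\alpha=\beta=0$. Hence
\[
|D^{\alpha,\beta}Y|_{x'}\leq C|x|^{\s_2-\s_4-1}\leq C|x|^{-2\eta}M(x).
\]
By \eqref{slow}, \eqref{lr} and the definition of $M$, we also have for $\alpha\neq0$
\[
|V_2(x)-V_2(x')|+|D^{\alpha,0}V_2(x)|\leq C|x|^{-4\eta}M(x).
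\]
Finally, by Corollary \ref{cor-G0} and \eqref{slow}, $(V_2-XG_0)(w')$ is bounded and at least $c|x|^{-\eta}M(x)$. So, if $R$ is large enough, we have on the support of $\Kc$
\begin{equation}\label{Q}
c|x|^{-\eta}M(x)\leq Q\leq C,\qquad|D^{\alpha,\beta}Q|\leq C_{\alpha,\beta}\,Q .
\end{equation}
In particular $c|x|^{-\eta}M\leq b_0\leq C$, and $b_0\geq c|x|^{-2}$.

\noindent{\bf 3.} By H\"older's inequality,
\[
\int K^{1-\e}Q\,dv\leq\Big(\int KQ\,dv\Big)^{1-\e}\Big(\int_{|v|\leq1}Q\,dv\Big)^\e\leq Cb_0^{1-\e}\leq C|x|^\eta\,b_0 .
\]
Together with \eqref{kernel}, \eqref{Q} and the Leibniz rule, this gives $|D^{\alpha,\beta}b_0|\leq C_{\alpha,\beta}\,b_0$. So $b_0$ is a weight.

\noindent{\bf 4.} Let $\theta\in C_0^\infty(\R^n,[0,1])$ be equal to 1 for $|x|\leq R+1$ and to 0 for $|x|\geq R_2:=R+2$. We set $G=\chi_4(p)(1-\theta(x))G_1$, extended by 0. Then (i) follows from the first step and \eqref{tame}. Since $G=G_1$ on $\{|x|>R_2,\ p\in J_4\}$, we also have (ii).
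\end{proof}

\begin{thebibliography}{BBR10}

\bibitem[AH76]{AH} S.~Agmon and L.~H\"ormander. Asymptotic properties of solutions of differential equations with simple characteristics. \emph{J. Analyse Math.} 30 (1976), 1--38.

\bibitem[BBR10]{BBR} J.-F.~Bony, N.~Burq and T.~Ramond. Minoration de la r\'esolvante dans le cas captif. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1279--1282.

\bibitem[Den06]{Den} N.~Dencker. The resolution of the Nirenberg--Treves conjecture. \emph{Ann. of Math.} 163 (2006), 405--444.

\bibitem[FP15]{FP} A.~Fathi and P.~Pageault. Aubry--Mather theory for homeomorphisms. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1187--1207.

\bibitem[GM88]{GM} C.~G\'erard and A.~Martinez. Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee. \emph{C. R. Acad. Sci. Paris S\'er. I} 306 (1988), 121--123.

\bibitem[Gla63]{Gl} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13 (1963), no.~2, 203--210.

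\bibitem[Hep74]{Hepp} K.~Hepp. The classical limit for quantum mechanical correlation functions. \emph{Comm. Math. Phys.} 35 (1974), 265--277.

\bibitem[H\"or85]{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem[Ich84]{Ich} W.~Ichinose. Some remarks on the Cauchy problem for Schr\"odinger type equations. \emph{Osaka J. Math.} 21 (1984), 565--581.

\bibitem[JMP84]{JMP} A.~Jensen, E.~Mourre and P.~Perry. Multiple commutator estimates and resolvent smoothness in quantum scattering theory. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 41 (1984), 207--225.

\bibitem[L\'ea23]{Le} M.~L\'eautaud. Long time energy averages and a lower resolvent estimate for damped waves. arXiv:2309.12709.

\bibitem[RT87]{RT} D.~Robert and H.~Tamura. Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 415--442.

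\bibitem[Roy10]{Roy10} J.~Royer. Limiting absorption principle for the dissipative Helmholtz equation. \emph{Comm. Partial Differential Equations} 35 (2010), 1458--1489. arXiv:0905.0355.

\bibitem[Roy14]{Roy14} J.~Royer. Uniform resolvent estimates for a non-dissipative Helmholtz equation. \emph{Bull. Soc. Math. France} 142 (2014), 591--633. Our numbering refers to arXiv:1103.3868.

\bibitem[Sj\"o00]{Sj} J.~Sj\"ostrand. Asymptotic distribution of eigenfrequencies for damped wave equations. \emph{Publ. Res. Inst. Math. Sci.} 36 (2000), 573--611.

\bibitem[Vas21]{Vasy} A.~Vasy. Limiting absorption principle on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach. \emph{Comm. Partial Differential Equations} 46 (2021), 780--822. arXiv:1905.12587.

\bibitem[Wan87]{Wang} X.P.~Wang. Time-decay of scattering solutions and classical trajectories. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 47 (1987), 25--37.

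\end{thebibliography}

\end{document}
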